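\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ub}{\bar u}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\title[Fisher's series for general branching processes with immigration]{Universality of Fisher's logarithmic series and of the Poisson--Dirichlet law for general branching processes with neutral immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Immigrants arrive at rate $\theta$ and found families which evolve as general Crump--Mode--Jagers processes: fertility may depend on age, and litters and dependence on the lifespan are allowed. Under moment and aperiodicity conditions, we prove a local limit theorem for the size of a family and show that the mean number of families of size $n$ is asymptotic to Fisher's logarithmic series $\vt x^n/n$. This covers supercritical, critical and weakly subcritical processes. Off criticality $\vt=\theta(r-q)/\eta$, where $q<r$ are the fixed points of the offspring generating function and $\eta$ is a Malthusian parameter. In an old community of given large size, the relative abundances converge to the Poisson--Dirichlet law with parameter $\vt$, and we determine when the age-ordered limit is GEM. We also give an example, with bounded lifespans and at most two children, in which Fisher's law holds near criticality and fails further below it.
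\end{abstract}
\maketitle

\section{Introduction}
This paper is about species abundances on an island colonized by neutral immigrants. They arrive at the times of a Poisson process with rate $\theta$, each belongs to a new species, and the descendants of each form a Crump--Mode--Jagers (CMJ) process $X$ \cite{Jagers}. Different individuals have i.i.d.\ lives, but no particular structure is imposed on a life.

The neutral theory of biodiversity \cite{Hubbell} makes two basic predictions. The mean number of species with $n$ members should follow the logarithmic series $\vt x^n/n$ of R.~Fisher et al.\ \cite{Fisher}. Given the size of the community, the abundances should follow the sampling formula of W.~Ewens \cite{Ewens}, whose limits are the Poisson--Dirichlet and GEM laws. For linear birth-and-death processes, such results go back to D.~G.~Kendall \cite{Kendall}, S.~Karlin and J.~McGregor \cite{KM} and S.~Tavar\'e \cite{Tavare}. A.~Lambert \cite{Lambert} (Fisher's series, Ewens' formula) and M.~Richard \cite{Richard} (the GEM limit) extended them to arbitrary lifespans, provided that births occur singly and at a constant rate $b$. In that case $\vt=\theta/b$.

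These results rest on the fact that $X(t)$, given that it is positive, is exactly geometric. This is false for a general life history. It is then natural to ask whether the two predictions are consequences of neutrality, or only of a solvable birth mechanism. A related question, raised in \cite{Richard}, is what observed diversity reveals about the life history.

Our main result is that
\begin{equation}\label{main}
\theta\int_0^\infty\p(X(t)=n)\,dt\sim\vt\,\frac{x^n}{n}\qquad(n\to\infty)
\end{equation}
for general life histories, with an explicit $\vt$. Under moment and aperiodicity conditions, this holds for supercritical processes, for critical processes, and for critical processes made subcritical by the loss of a small fixed fraction of the newborns. Some restriction of the last kind is needed, since we construct a subcritical life history with bounded lifespan and at most two children for which \eqref{main} is false.

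We deduce that the ranked relative abundances in an old community of given large size are asymptotically Poisson--Dirichlet with parameter $\vt$. They therefore retain a single number from the life history. The ages of the species retain more, and the age-ordered limit is GEM exactly when a certain limit variable $W$ is exponential.

The main tool is a local limit theorem for $X(t)$, with bounds that can be integrated in time. For Galton--Watson processes, local limit theorems and Green functions were studied by H.~Kesten, P.~Ney and F.~Spitzer \cite{KNS}, S.~Dubuc \cite{Dubuc}, S.~Dubuc and E.~Seneta \cite{DS} and S.~Nagaev and V.~Wachtel \cite{NW}. Local limit theorems for critical Bellman--Harris processes are due to V.~Vatutin \cite{Vatutin} and V.~Topchii \cite{Topchii}. We know of no such theorem for general CMJ processes. We use Fourier inversion, as in \cite{DS,KNS}, but there is no generating function to iterate. Instead we show that, from a time which depends explicitly on the frequency, the generating function has small enough modulus to damp the renewal equation of its derivative. The passage from \eqref{main} to the Poisson--Dirichlet law belongs to the theory of logarithmic structures of J.~Hansen \cite{Hansen} and R.~Arratia, A.~Barbour and S.~Tavar\'e \cite{ABT}. We include a short proof of that step.

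The results are stated in Section \ref{statements}. The local limit theorem and \eqref{main} are proved in Section \ref{local}, and the limit law of the abundances in Section \ref{abundances}. Section \ref{other} treats the subcritical classes and the counterexample.

\section{Preliminaries and statement of results}\label{statements}
A \emph{life} consists of a lifespan $\zeta\in(0,\infty)$, a number of children $N$, and the ages $0<\sigma_1\le\dots\le\sigma_N\le\zeta$ at which they are born. Put
$$f(s):=\E[s^N],\qquad m:=\E[N],\qquad \mu:=\E\Big[\sum_i\delta_{\sigma_i}\Big].$$
We suppose that $0<m<\infty$. Let $X(t)$ be the number of individuals alive at time $t$ in the population descending from one ancestor born at time $0$, and let $X(t):=0$ for $t<0$. Only finitely many births occur in bounded time, and $X$ is right-continuous. Write
$$p_n(t):=\p(X(t)=n),\qquad G(n):=\int_0^\infty p_n(t)\,dt .$$
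We always assume the following aperiodicity condition.
\begin{itemize}
\item[(A)] $\mu$ is non-lattice, and $p_k(t_0)p_{k+1}(t_0)>0$ for some $k\ge0$ and $t_0>0$.
\end{itemize}
Its second part holds, for instance, if at some age an individual can be dead and childless, and can also be alive and childless.

Let $q$ be the extinction probability. If $m\ge1$, put $r:=1$. If $m<1$, we require $f$ to have a fixed point $r>1$. Thus $q\le r$ are the fixed points of $f$. For $m\ne1$ we have $f'(q)<1<f'(r)$. The tilted law $\tilde\p:=r^{N-1}\p$ of a life is then supercritical, and we denote its Malthusian parameter by $\eta>0$:
$$\E\Big[r^{N-1}\sum_ie^{-\eta\sigma_i}\Big]=1 .$$
We work under one of three hypotheses.
\begin{itemize}
\item[(H$_+$)] $m>1$, $\E[N\log^2(2+N)+N\zeta+\zeta^2]<\infty$, and $\sum_ie^{-\eta\sigma_i}$ is not a.s.\ equal to $1$.
\item[(H$_0$)] $m=1$, $\p(N=1)<1$, and $\E[(1+N)^2(1+\zeta)^{1+\gamma}]<\infty$ for some $\gamma\in(1,2)$.
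\item[(H$_-$)] $m<1$, and there is $\rho>1$ such that $\ub(t):=\E[\rho^{X(t)}]$ is bounded,
$$\int_0^\infty\sup_{s\ge t}|\ub(s)-r|\,dt<\infty,$$
and $\E[R_1^N(1+\zeta^2)]<\infty$ for some $R_1>\sup\ub$.
\end{itemize}
The last condition in (H$_+$) is automatic if $\p(N=0)>0$. Theorem \ref{sub} gives conditions on the life which imply (H$_-$). When $m\ge1$ we put $\rho:=1$. With $\beta:=\int a\,\mu(da)$, define
$$
\kappa:=\begin{cases}(r-q)/\eta&\text{if }m\ne1,\\ 2\beta/f''(1)&\text{if }m=1,\end{cases}
\qquad
c(t):=\begin{cases}e^{\eta t}&\text{if }m\ne1,\\ t&\text{if }m=1,\end{cases}
\qquad x:=\frac1\rho,\qquad \vt:=\theta\kappa .
$$
The next three theorems assume (A) and one of (H$_+$), (H$_0$), (H$_-$).

\begin{thm}[Local limit theorem]\label{llt}
There is a positive random variable $W$, with a continuous density $w$ on $(0,\infty)$, such that as $t\to\infty$
$$\p(X(t)=n)=\kappa\,x^n\,\frac{c'(t)}{c(t)^2}\Big(w\big(n/c(t)\big)+o(1)\Big),$$
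uniformly for $n/c(t)$ in compact subsets of $(0,\infty)$.
\end{thm}
If $m=1$, then $W$ is exponential. Otherwise $W$ is a constant multiple of the limit of the additive martingale under $\tilde\p$, conditioned to be positive. For $m<1$ the theorem is a sharp large deviation estimate.

We now add immigration at rate $\theta$, starting from an empty island. At time $t$, the pairs (size, age) of the living families form a Poisson point process on $\{1,2,\dots\}\times(0,t)$ with intensity $\theta p_n(a)\,da$. We call it the \emph{census}, and we allow $t=\infty$, with $c(\infty):=\infty$. The numbers $S_t(n)$ of families of size $n$ are thus independent Poisson variables.

\begin{thm}[Fisher's series]\label{fisher}
We have $G(n)<\infty$ for all $n\ge1$. As $n\to\infty$, uniformly in $t\in(0,\infty]$,
$$\E[S_t(n)]=\vt\,\frac{x^n}{n}\Big(\p\big(W>n/c(t)\big)+o(1)\Big).$$
In particular, \eqref{main} holds.
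\end{thm}

\begin{rem}\rm
Suppose that births occur at constant rate $b$. Then $q=1-\eta/b$ if $m>1$, $f''(1)=2b\beta$ if $m=1$, and $\eta=b(r-1)$ if $m<1$. In each case $\vt=\theta/b$, in agreement with \cite{Lambert,Richard}. Those exact results need no moment conditions, and we do not claim that ours are optimal.
\end{rem}

For $m>1$, Theorem \ref{fisher} shows that the family sizes divided by $e^{\eta t}$ have limiting intensity $\vt\,\p(W>y)\,dy/y$. This is the gamma intensity found in \cite{Richard} only when $W$ is exponential. The dependence on $W$ disappears if the size of the community is prescribed, as it is in neutral theory, and the island is old.

Let $\p_{t,J}$ be the law of the families of size at most $J$ in the census, conditioned on their sizes adding up to $J$. For $t<\infty$, this is the law of the census given that the total population equals $J$. The law $\p_{\infty,J}$ is its limit as $t\to\infty$. For $m<1$, it is also the stationary law conditioned on the total size. Recall that $(P_i,i\ge1)$ has the GEM$(\vt)$ law if $P_i=B_i\prod_{j<i}(1-B_j)$, with $B_j$ i.i.d.\ Beta$(1,\vt)$. Its decreasing rearrangement has the Poisson--Dirichlet law PD$(\vt)$.

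\begin{thm}[Relative abundances]\label{pd}
Let $J\to\infty$, and let $t\in(0,\infty]$ vary so that $J/c(t)\to0$. Under $\p_{t,J}$, list the sizes and ages $(n_i,A_i)$ of the families in size-biased order.
\begin{enumerate}[(i)]
\item In the sense of finite-dimensional distributions,
$$\big(n_i/J,\ n_i/c(A_i)\big)_{i\ge1}\longrightarrow(P_i,W_i)_{i\ge1},$$
where $(P_i)$ is GEM$(\vt)$ and the $W_i$ are i.i.d.\ copies of $W$, independent of $(P_i)$. In particular, the ranked relative abundances converge to PD$(\vt)$, and the partition of a sample of fixed size converges to Ewens' formula with parameter $\vt$.
\item The relative abundances, listed from the oldest family to the youngest, converge in law to the $P_i$ listed by increasing values of $W_i/P_i$. This limit is GEM$(\vt)$ if and only if $W$ is exponential.
\end{enumerate}
\end{thm}

We finally turn to (H$_-$). The \emph{$\delta$-thinning} of a life is obtained by removing each child independently with probability $\delta$, for example through emigration. Recall that $\mu$ is \emph{spread out} if one of its convolution powers has a nonzero absolutely continuous part.

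\begin{thm}[Subcritical processes]\label{sub}
\begin{enumerate}[(i)]
\item Consider a subcritical Bellman--Harris life ($\sigma_i=\zeta$, with $N$ independent of $\zeta$). If $\E[\zeta^2]<\infty$, $f(r)=r$ for some $r>1$, and $f$ is finite at some point larger than $r$, then {\rm(H$_-$)} holds with $\rho=r$.
\item Consider any critical life satisfying {\rm(A)}, with $\p(N=1)<1$, $\mu$ spread out, and $\E[e^{\gamma_0(N+\zeta)}]<\infty$ for some $\gamma_0>0$. There is $\delta_0>0$ such that, for every $\delta\in(0,\delta_0)$, its $\delta$-thinning satisfies {\rm(A)} and {\rm(H$_-$)}.
\item There is a life as in (ii), with $N\le2$ and $\zeta\le1$, whose $\frac9{20}$-thinning does not satisfy \eqref{main} for any $\vt>0$ and $x>0$.
\end{enumerate}
\end{thm}

\section{Proof of Theorems \ref{llt} and \ref{fisher}}\label{local}
\subsection{Some preliminary lemmas}
The letter $C$ denotes constants which depend only on the law of the life and on $\rho$. We use the following fact several times.
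\begin{itemize}
\item[(V)] Let $\lambda$ be a finite measure on $(0,\infty)$. If $F\ge0$ is locally bounded, vanishes on $(-\infty,T]$, and satisfies $F\le\lambda*F$ on $(T,\infty)$, then $F=0$.
\end{itemize}
To see this, choose $h>0$ with $\lambda((0,h])<1$ and advance in steps of length $h$.

Put $\chi(t):=\1_{\{0\le t<\zeta\}}$. Then $X(t)=\chi(t)+\sum_iX_i(t-\sigma_i)$, where the $X_i$ are independent copies of $X$, independent of the life of the ancestor. Define
$$u_z(t):=\E\big[(\rho z)^{X(t)}\big]\quad(|z|\le1),\qquad v_z(t):=\E\big[X(t)(\rho z)^{X(t)}\big]\quad(|z|<1).$$
Let $\ub:=u_1$ and $R:=\sup\ub$. Then $\ub\ge1$, $R\ge\max(\rho,r)$, and $R=1$ if $m\ge1$. Each $v_z$ is a bounded function. Write
$$\Pi_z(t):=(\rho z)^{\chi(t)}\prod_ju_z(t-\sigma_j),$$
and let $\Pi^i_z(t)$ be the same product without the factor $j=i$. The branching property gives
\begin{equation}\label{equv}
u_z(t)=\E[\Pi_z(t)],\qquad v_z(t)=\E\Big[\chi(t)\Pi_z(t)+\sum_i\Pi_z^i(t)\,v_z(t-\sigma_i)\Big].
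\end{equation}
Introduce the kernel $K_z(t,da):=\E[\sum_i|\Pi^i_z(t)|\delta_{\sigma_i}(da)]$, and write $K_zF(t):=\int F(t-a)K_z(t,da)$. With $\bar\chi(t):=\E[R^{N+1}\chi(t)]$, we obtain
\begin{equation}\label{ineqv}
|v_z|\le\bar\chi+K_z|v_z| .
\end{equation}

For $n\ge2$, let $z_{n,\omega}:=e^{(-1+i\omega)/n}$. Given $|\omega|\le\pi n$, we put
$$\tau:=\frac1{1+|\omega|},\qquad z:=z_{n,\omega},\qquad z':=z_{n,\omega+\pi},\qquad d=d_{n,\omega}:=v_z-v_{z'} .$$
Fourier inversion gives
\begin{equation}\label{inversion}
n\rho^np_n(t)=\frac{e}{4\pi n}\int_{-\pi n}^{\pi n}d_{n,\omega}(t)\,e^{-i\omega}\,d\omega .
\end{equation}
Say that a point $y$ of the open unit disc \emph{has scale} $\ell$ if $\ell\ge1/4$ and $C_0^{-1}\le\ell|1-y|\le C_0$. We fix the absolute constant $C_0$ so that all the points $z_{n,\omega'}$ with $\omega\le\omega'\le\omega+\pi$ have scale $n\tau$. Integrating along this arc, we get
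\begin{equation}\label{Delta}
\Delta(t):=|u_z(t)-u_{z'}(t)|\le\frac\pi n\sup_{\omega\le\omega'\le\omega+\pi}|v_{z_{n,\omega'}}(t)| .
\end{equation}
Subtracting the equations \eqref{equv} for $z$ and $z'$ yields $|d|\le Q+K_{z'}|d|$, where
\begin{equation}\label{Q}
Q(t):=\E\Big[R^{N+1}\Big(\chi(t)+\sum_i|v_z(t-\sigma_i)|\Big)\min\Big(2,\ \frac{\pi\chi(t)}n+\sum_j\Delta(t-\sigma_j)\Big)\Big].
\end{equation}

\begin{lem}\label{aper}
There are $c_0>0$ and a nonempty bounded open interval $O\subset(0,\infty)$ with the following properties. If $b(t)$ is the probability that some individual is born in $t-O$, then
$$\ub(t)-|u_z(t)|\ge c_0|1-z|^2\,b(t),\qquad|z|\le1 .$$
Moreover, for some $t_*$, the function $b$ is bounded away from $0$ on compact subsets of $[t_*,\infty)$.
\end{lem}
\begin{proof}
By (A) and right-continuity, $\min(p_k,p_{k+1})\ge4c_0>0$ on an interval $O$. For $s\in O$,
$$\ub(s)-|u_z(s)|\ge4c_0(2-|1+z|)\ge c_0|1-z|^2 .$$
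Enumerate the Ulam--Harris tree so that ancestors precede descendants, and select the first individual born in $t-O$, if there is one. The event that a given individual is selected, and its birth time $S$, do not depend on the lives in its subtree. On that event $X(t)=X'+X''(t-S)$, where $X'\ge0$ counts the individuals outside the subtree and $X''$ is an independent copy of $X$. Integrating first over $X''$, and using $\rho^{X'}\ge1$, gives the inequality.

Since $\mu$ is non-lattice, the support of $\sum_k\mu^{*k}$ is asymptotically dense \cite[V.4a]{Feller}. Hence $b(t)>0$ for large $t$. Finally, $b$ is lower semicontinuous because $O$ is open.
\end{proof}

The next lemma reduces both theorems to a weak limit and a domination. For $y>0$ and $n\ge2$, define $t$ by $c(t)=n/y$, and put
$$w_n(y):=\frac{c(t)^2}{c'(t)}\rho^np_n(t),\qquad D_n(y,\omega):=\frac{d_{n,\omega}(t)}{y^2c'(t)}\1_{\{|\omega|\le\pi n\}} .$$

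\begin{lem}\label{reduction}
Suppose that the following conditions hold.
\begin{enumerate}[(a)]
\item The measures $\mathcal M_t:=\frac{c(t)}{c'(t)}\sum_{k\ge1}\rho^kp_k(t)\delta_{k/c(t)}$ have bounded mass. For some positive random variable $W$, we have $\int g\,d\mathcal M_t\to\kappa\,\E[g(W)]$ as $t\to\infty$, for all bounded continuous $g$ on $[0,\infty)$ with $g(0)=0$.
\item $|D_n|\le D$ for all $n$, where $D$ is integrable on $(0,\infty)\times\R$. For $y$ in any compact subset of $(0,\infty)$, the functions $D(y,\cdot)$ have a common integrable majorant.
\end{enumerate}
Then $W$ has a continuous density $w$, and $w_n\to\kappa w$ locally uniformly and in $L^1(0,\infty)$. Consequently the asymptotic formulas of Theorems \ref{llt} and \ref{fisher} hold.
\end{lem}
\begin{proof}
By \eqref{inversion}, $w_n(y)=\frac e{4\pi}\int D_n(y,\omega)e^{-i\omega}d\omega$. Also,
$$D_n(y,\omega)=y^{-2}\int s\,e^{-(1-i\omega)s/y}\big(1-e^{i\pi s/y}\big)\mathcal M_t(ds),\qquad|\omega|\le\pi n .$$
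The integrand depends continuously on $y$ in the supremum norm. By (a), for each $\omega$, the functions $D_n(\cdot,\omega)$ converge locally uniformly to a continuous function. By (b), $w_n$ converges locally uniformly and in $L^1$ to a continuous function.

The measure $\mathcal M_t$ lives on a grid of mesh $1/c(t)$, and its atom at $y=n/c(t)$ has mass $w_n(y)/c(t)$. So (a) identifies the limit of $w_n$ as $\kappa$ times a density of $W$. This proves Theorem \ref{llt}. The formula of Theorem \ref{fisher} follows from
$$n\rho^n\int_0^tp_n(a)\,da=\int_{n/c(t)}^\infty w_n(y)\,dy.\qedhere$$
\end{proof}

\subsection{The non-critical cases}
Assume (H$_+$) or (H$_-$). Put
$$\tilde\mu:=\E\Big[r^{N-1}\sum_i\delta_{\sigma_i}\Big],\qquad\nu(da):=e^{-\eta a}\tilde\mu(da).$$
Then $\nu$ is a non-lattice probability measure with finite mean. Let $U$ be its renewal measure, and let $C_1:=\sup_sU([s,s+1])<\infty$.

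There is a bounded, non-increasing, integrable function $\eps$ on $[0,\infty)$ such that, in total variation,
$$\|K_1(t,\cdot)-\tilde\mu\|\le\eps(t).$$
Indeed, under (H$_+$) the left side vanishes. Under (H$_-$) it is at most
$$\E[N^2R^N]\sup_{s\ge t/2}|\ub(s)-r|+2\,\E[NR^N;\zeta>t/2].$$
For $s>0$, define
$$\Omega(s):=\E\big[R^N(1+N)\min(1,(1+N)s)\big],\qquad\Omega_1(s):=\int_0^s\Omega(y)\frac{dy}y .$$
The function $\Omega$ is concave and non-decreasing. Hence $\min(1,s)\le\Omega(s)\le\Omega_1(s)$, and $\Omega_1(Bs)\le B\,\Omega_1(s)$ for $B\ge1$. Moreover,
\begin{equation}\label{dini}
\int_0^1\Omega_1(s)\frac{ds}s\le C\,\E\big[R^N(1+N)\log^2(2+N)\big]<\infty .
\end{equation}

\begin{lem}\label{mean}
Let $M(t):=\E[X(t)\rho^{X(t)}]$. Then $e^{-\eta t}M(t)$ is bounded and converges to some $M_\infty>0$. For $t\ge0$ and $y>0$,
\begin{equation}\label{ui}
L_y(t):=\E\big[X(t)\rho^{X(t)}\min(1,X(t)/y)\big]\le Ce^{\eta t}\,\Omega_1(e^{\eta t}/y).
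\end{equation}
\end{lem}
\begin{proof}
\emph{A renewal bound.} Let $F\ge0$ be locally bounded and vanish on $(-\infty,0)$. Suppose that $F(t)\le K_1F(t)+e^{\eta t}k(t)$ for $t\ge0$, where $k\ge0$. We claim that
\begin{equation}\label{renbound}
\tilde F(t):=e^{-\eta t}F(t)\le C\hat k(t),\qquad\text{where }\hat k(t):=\sum_{0\le j\le t}\ \sup_{[j,j+1]}k .
\end{equation}
Let $F^*$ be the running supremum of $\tilde F$. We have $\tilde F\le\nu*\tilde F+k+\eps F^*$, so that $\tilde F\le U*(k+\eps F^*)$. Choose an integer $T$ with $C_1\sum_{j\ge T}\eps(j)\le1/2$. For $t\ge T$ we get
$$F^*(t)\le C_1\hat k(t)+CF^*(T)+F^*(t)/2 .$$
On $[0,T]$ we have $F^*\le C\hat k$, because $K_1(t,\cdot)$ is dominated by $\E[R^N\sum_i\delta_{\sigma_i}]$, whose renewal measure is locally finite. This proves \eqref{renbound}.

\emph{Upper bounds.} Apply \eqref{renbound} to $F=v_z$ for $0<z<1$, with $k(t)=Ce^{-\eta t}$, and let $z\uparrow1$. This gives $M(t)\le Ce^{\eta t}$, and \eqref{equv} then gives $0\le M-K_1M\le\bar\chi$. Next, omitting the time arguments,
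$$X\min\Big(1,\frac Xy\Big)\le\chi\min\Big(1,\frac Xy\Big)+\sum_iX_i\min\Big(1,\frac{X_i}y\Big)+\sum_iX_i\min\Big(1,\frac{X-X_i}y\Big).$$
Multiply by $\rho^X$ and condition on the life of the ancestor. Under the normalized weights $\rho^{X_j}$, the $X_j$ are independent with means at most $Ce^{\eta t}$. Jensen's inequality, applied to the first and third terms, yields
$$L_y(t)\le K_1L_y(t)+Ce^{\eta t}\,\Omega(e^{\eta t}/y).$$
Now \eqref{renbound} gives \eqref{ui}.

\emph{Convergence.} By \eqref{ui}, the variables $X(t)\rho^{X(t)}$ are uniformly integrable on bounded time intervals. So $\tilde M(t):=e^{-\eta t}M(t)$ is right-continuous. The function $\tilde M-\nu*\tilde M$ is then right-continuous and bounded in modulus by $C(\eps(t)+e^{-\eta t})$. It is therefore directly Riemann integrable, and $\tilde M$ converges by the key renewal theorem.

\emph{Positivity.} Let $(S_k)$ be a random walk with step law $\nu$. Choose $L$ such that its overshoot over any positive level exceeds $L$ with probability at most $1/4$. Then choose an integer $T\ge t_*+L$ with $C_1\sum_{j\ge T}\eps(j)\le1/4$. Since $M\ge\ub-u_0$, Lemma \ref{aper} shows that $c_1:=\inf_{[T-L,T]}\tilde M>0$. The function $F:=\min(\tilde M,c_1)$ satisfies $F\ge\nu*F-c_1\eps$ on $[0,\infty)$. Fix $t>T$ and stop the walk at the first $k$ with $t-S_k\le T$. We obtain $F(t)\ge\frac34c_1-\frac14c_1$, and hence $M_\infty>0$.
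\end{proof}

Under $\tilde\p$, the variable $Y:=\sum_ie^{-\eta\sigma_i}\le N$ satisfies $\tilde\E[Y]=1$ and $\tilde\E[Y\log^+Y]<\infty$, and the mean of $\nu$ is positive and finite. By the theorem of J.~Biggins \cite{Biggins}, the additive martingale converges in $L^1$, and its limit vanishes a.s.\ only on extinction. Let $W_0$ be $M_\infty/r$ times this limit. It vanishes with probability $q/r$, and its Laplace transform satisfies
$$\varphi(\lambda)=\tilde\E\Big[\prod_i\varphi(\lambda e^{-\eta\sigma_i})\Big].$$
Also, $W_0$ is not constant, because $Y$ is not a.s.\ equal to $1$. Under (H$_-$), this last fact follows from $\p(N=0)>0$. Let $W$ have the law of $W_0$ given $W_0>0$. The next proof adapts a classical contraction argument, see \cite{Doney}.

\begin{lem}\label{weak}
Under the probability $\rho^{X(t)}\p/\ub(t)$, the variable $e^{-\eta t}X(t)$ converges in law to $W_0$. In particular, condition (a) of Lemma \ref{reduction} holds.
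\end{lem}
\begin{proof}
Let $\varphi_t$ be the Laplace transform of this variable, and put
$$\Lambda_t:=\Pi_1(t)/\ub(t),\qquad E(\lambda):=\lambda^{-1}\limsup_{t\to\infty}|\varphi_t(\lambda)-\varphi(\lambda)|\quad(\lambda>0).$$
By \eqref{ui},
$$0\le\varphi_t(\lambda)-1+\lambda e^{-\eta t}M(t)/\ub(t)\le C\lambda\,\Omega_1(\lambda).$$
So $E$ is bounded and $E(0+)=0$. Since $\Lambda_t\to r^{N-1}$ in $L^1$, \eqref{equv} gives
$$\varphi_t(\lambda)=\tilde\E\Big[\prod_i\varphi_{t-\sigma_i}(\lambda e^{-\eta\sigma_i})\Big]+o(1).$$
The measure $\tilde\mu$ is finite, so the reverse Fatou lemma yields $E(\lambda)\le\int E(\lambda e^{-\eta a})\nu(da)$. By iteration, $E(\lambda)\le\E[E(\lambda e^{-\eta S_k})]\to0$. Condition (a) follows because $\ub(t)\to r$ and $r(1-q/r)/\eta=\kappa$.
\end{proof}

We come to the damping estimate. Put $t_\ell:=\eta^{-1}\log\ell$.

\begin{lem}\label{damp}
For every $q'\in(q,r)$ there is $T$ such that $|u_z(t)|\le q'$ whenever $z$ has scale $\ell$ and $t\ge t_\ell+T$.
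\end{lem}
\begin{proof}
Let $\psi:=|u_z|/\ub\le1$. By \eqref{equv},
$$1-\psi(t)\ge\E\Big[\Lambda_t\Big(1-\prod_i\psi(t-\sigma_i)\Big)\Big].$$
For $L>1$, let $E_L$ be the event that $N\le L$, $\zeta\le L$ and all $\sigma_i\ge1/L$. Put
$$f_L(s):=1-(1-1/L)\,\tilde\E[1-s^N;E_L].$$
Fix $s_0\in(q/r,q'/r)$. As $L\to\infty$, $f_L(s_0)\to f(rs_0)/r<s_0$. Fix $L$ with $f_L(s_0)<s_0$. By convexity, $f_L(s)<s$ on $[s_0,1)$. Since $\ub\to r$, there is $t^*$ such that $\Lambda_t\ge(1-1/L)r^{N-1}$ on $E_L$ for $t\ge t^*$. For such $t$,
\begin{equation}\label{step}
\psi\le s\text{ on }[t-L,t-1/L]\quad\Longrightarrow\quad\psi(t)\le f_L(s).
\end{equation}

Suppose that $\psi\le s_1$ on a window $[t',t'+L]$, where $t'\ge t^*$ and $s_1\in[s_0,1)$. Applying \eqref{step} in steps of length $1/L$ gives $\psi\le s_1$ on $[t',\infty)$. Applying it again gives $\psi\le f_L^{\circ k}(s_1)$ on $[t'+kL,\infty)$, and this bound is at most $s_0$ for some $k=k(s_1)$. Also $s_0\ub(t)\le q'$ for large $t$. It therefore suffices to find such a window with $s_1$, and an upper bound for $t'-t_\ell$, independent of $z$ and $\ell$.

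As $W_0$ is not constant, there is $\lambda_0>0$ such that $|\varphi(\lambda)|<1$ for $0<|\lambda|\le\lambda_0$ with $\operatorname{Re}\lambda\ge0$. By Lemma \ref{weak}, $\psi(t)\to|\varphi(\lambda)|$ whenever $t\to\infty$ and $e^{\eta t}(1-z)\to\lambda$. Choose $B$ with $C_0e^{-\eta B}\le\lambda_0$. On $[t_\ell-B-L,t_\ell-B]$, the quantity $e^{\eta t}|1-z|$ stays in a fixed compact subset of $(0,\lambda_0]$. By compactness, this window is suitable for all $\ell$ larger than some $\ell_0$. For $\ell\le\ell_0$ we have $|1-z|\ge1/(C_0\ell_0)$, and Lemma \ref{aper} allows us to take $t'=\max(t_*,t^*)$.
\end{proof}

\begin{lem}\label{envelope}
There is a bounded function $h\ge0$ on $\R$, with $\int(1+s^+)h(s)\,ds<\infty$, such that
\begin{equation}\label{vhyp}
|v_z(t)|\le\ell\,h(t-t_\ell)
\end{equation}
whenever $z$ has scale $\ell$. There are also functions $H_\tau$, $0<\tau\le1$, with $\|H_\tau\|_\infty+\|H_\tau\|_1\le C\,\Omega_1(\tau)$, such that
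$$|d_{n,\omega}(t)|\le\ell\,H_\tau(t-t_\ell),\qquad\text{where }\ell=n\tau .$$
\end{lem}
\begin{proof}
Choose $q'\in(q,r)$ with $f'(q')<1$. For $L$ large, the measure
$$K:=\E\Big[\big((q')^{N-1}\1_{\{\zeta\le L\}}+R^N\1_{\{\zeta>L\}}\big)\sum_i\delta_{\sigma_i}\Big]$$
has mass less than $1$. Its first moment is finite, since $\E[R^NN\zeta]<\infty$. So $V:=\sum_{k\ge0}K^{*k}$ has finite mass and finite first moment. By Lemma \ref{damp}, there is $T\ge L+\eta^{-1}\log4$ such that $K_z(t,\cdot)\le K$ whenever $z$ has scale $\ell$ and $t\ge t_\ell+T$.

Let $F(s):=|v_z(t_\ell+s)|/\ell$. We use $|v_z|\le M$ for $s\le T$, and \eqref{ineqv} for $s>T$. This gives $F\le h_0+K*F$ on $\R$, where
$$h_0(s):=Ce^{\eta s}\1_{\{s\le T\}}+4\bar\chi(s-T)\1_{\{s>T\}} .$$
As $F$ is bounded, iteration gives $F\le h:=V*h_0$. This function has the required properties because $\E[R^N\zeta^2]<\infty$.

Now let $F(s):=|d(t_\ell+s)|/\ell$, with $\ell=n\tau$. We have $|d|\le\pi L_n$, so \eqref{ui} gives $F(s)\le Ce^{\eta s}\Omega_1(\tau)$ for $s\le T$. By \eqref{Delta} and \eqref{vhyp}, $\Delta\le C\tau$. Also $1/n\le4\tau$. Hence \eqref{Q} shows that $F\le h_\tau+K*F$, where
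$$h_\tau(s):=Ce^{\eta s}\Omega_1(\tau)\1_{\{s\le T\}}+C\,\E\Big[R^N\min(1,(1+N)\tau)\Big(\1_{\{T<s<T+\zeta\}}+\sum_ih(s-\sigma_i)\Big)\Big].$$
The supremum and the integral of $h_\tau$ are at most $C(\Omega_1(\tau)+\Omega(\tau)+\tau)\le C\,\Omega_1(\tau)$. We take $H_\tau:=V*h_\tau$.
\end{proof}

Lemma \ref{envelope} gives
$$|D_n(y,\omega)|\le D(y,\omega):=\frac{\tau}{\eta y}H_\tau\big(-\eta^{-1}\log(\tau y)\big).$$
Both $\int D(y,\omega)\,dy$ and $\sup_y yD(y,\omega)$ are at most $C\tau\,\Omega_1(\tau)$. By \eqref{dini},
$$\int_\R\tau\,\Omega_1(\tau)\,d\omega=2\int_0^1\Omega_1(\tau)\frac{d\tau}\tau<\infty .$$
So condition (b) of Lemma \ref{reduction} holds. Finally, \eqref{vhyp} at $z=e^{-1/2}$ shows that $G(n)<\infty$ for all $n\ge1$. Both theorems are proved for $m\ne1$.

\subsection{The critical case}
Assume (H$_0$). Then $R=1$ and $K_z(t,\cdot)\le\mu$. We use the following theorem of J.~Holte \cite{Holte74,Holte76}, see also \cite{Green}. If $m=1$, $\mu$ is non-lattice, $0<f''(1)<\infty$, and both $t^2\p(\zeta>t)$ and $t^2\mu((t,\infty))$ tend to $0$, then $t\,\p(X(t)>0)\to\kappa$, and $X(t)/t$ given $X(t)>0$ converges in law to an exponential variable $W$. These assumptions hold here, and the conclusion gives condition (a) of Lemma \ref{reduction}.

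Let $Y(t)$ be either $X(t)$ or the number of births in $t-O$. By the renewal theorem, $\E[Y(t)]$ is bounded and has a positive limit. Squaring the branching decomposition gives $\E[Y^2]\le\mu*\E[Y^2]+C$. Applying this to the first $k$ generations and letting $k\to\infty$, we get $\E[Y(t)^2]\le C(1+t)$. With the Cauchy--Schwarz inequality, we conclude that
\begin{equation}\label{critmom}
\E[X(t)]\le C,\qquad\E[X(t)^2]\le C(1+t),\qquad\liminf_{t\to\infty}t\,b(t)>0 .
\end{equation}

\begin{lem}\label{critdamp}
For every $\kappa_1\in(0,\kappa)$ there is $A_1$ such that $1-|u_z(t)|\ge\kappa_1/t$ whenever $z$ has scale $\ell$ and $t\ge A_1\ell$.
\end{lem}
\begin{proof}
By \eqref{equv}, the function $g:=1-|u_z|$ satisfies $g\ge\Phi g$, where
$$\Phi g(t):=1-\E\Big[\prod_{\sigma_i\le t/2}\big(1-g(t-\sigma_i)\big)\Big].$$
Fix $\kappa_2\in(\kappa_1,\kappa)$ and $\alpha>0$. We claim that there is $T_0(\alpha)$ such that, for $T\ge T_0(\alpha)$,
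\begin{equation}\label{propagate}
g\ge\frac\alpha T\text{ on }[T/2,T]\quad\Longrightarrow\quad g(t)\ge g_0(t):=\frac{\kappa_2}{t+\kappa_2T/\alpha}\text{ for all }t\ge T/2 .
\end{equation}
For $t\ge T$, the number $\bar t:=t+\kappa_2T/\alpha$ is at most $(1+\kappa_2/\alpha)t$. Bonferroni's inequality gives
\begin{align*}
\Phi g_0(t)&\ge\kappa_2\int_{(0,t/2]}\Big(\frac1{\bar t}+\frac a{\bar t^{\,2}}\Big)\mu(da)-\frac{\kappa_2^2}2\,\E\Big[\sum_{i\ne j}\frac{\1_{\{\sigma_i,\sigma_j\le t/2\}}}{(\bar t-\sigma_i)(\bar t-\sigma_j)}\Big]\\
&=g_0(t)+\frac{\kappa_2}{\bar t^{\,2}}\Big(\beta-\frac{\kappa_2f''(1)}2+o(1)\Big)
\end{align*}
as $T\to\infty$, uniformly in $t\ge T$. Here we used $t\mu((t/2,\infty))\to0$ and dominated convergence. Since $\kappa_2<\kappa$, we get $\Phi g_0\ge g_0$ on $[T,\infty)$ for large $T$. The function $F:=(g_0-g)^+\1_{[T/2,\infty)}$ vanishes up to time $T$, and satisfies $F\le(\Phi g_0-\Phi g)^+\le\mu*F$ afterwards. Now (V) proves \eqref{propagate}.

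It remains to verify the premise of \eqref{propagate} with $T\le C\ell$. If $t\to\infty$ and $t(1-z)\to\lambda\ne0$, Holte's theorem gives
$$t\,g(t)\to\kappa\big(1-\operatorname{Re}\E[e^{-\lambda W}]\big)>0 .$$
By compactness, there are $\alpha_1>0$ and $\ell_0\ge T_0(\alpha_1)$ such that $g\ge\alpha_1/\ell$ on $[\ell/2,\ell]$ for all $\ell\ge\ell_0$. For these $\ell$ we take $T=\ell$. For $\ell\le\ell_0$, Lemma \ref{aper} and \eqref{critmom} give $\alpha_2>0$ and $t'$, independent of $z$, such that $g(t)\ge\alpha_2/t$ for $t\ge t'$. We then take $T=\max(2t',T_0(\alpha_2))$.
\end{proof}

\begin{lem}\label{decay}
There is $A\ge4$ with the following property. Let $z$ have scale $\ell$, and let $F\ge0$ be locally bounded. Suppose that $F\le B$ on $(-\infty,A\ell]$, and that
$$F(t)\le K_zF(t)+B\ell^\gamma t^{-1-\gamma}\quad\text{for }t>A\ell .$$
Then $F(t)\le CB\min(1,(\ell/t)^\gamma)$ for all $t>0$.
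\end{lem}
\begin{proof}
Since $\kappa f''(1)=2\beta>\gamma\beta$, we can fix $\kappa_1<\kappa$ with $2\alpha:=\kappa_1f''(1)-\gamma\beta>0$. Let $T:=A\ell\ge1$. Put $F_0:=1$ on $(-\infty,T]$, and $F_0(t):=(T/t)^\gamma$ for $t>T$. Below, $o(1)$ refers to $A\to\infty$ and is uniform in $z$, $\ell$ and $t\ge T$. Since $\mu((t/2,\infty))=o(t^{-1-\gamma})$,
$$\mu*F_0(t)\le F_0(t)\int_{(0,t/2]}\Big(1-\frac at\Big)^{-\gamma}\mu(da)+\mu((t/2,\infty))\le F_0(t)\Big(1+\frac{\gamma\beta+o(1)}t\Big).$$
By Lemma \ref{critdamp}, the positive measure $\mu-K_z(t,\cdot)$ has mass at least
$$\E\Big[N\Big(1-(1-\kappa_1/t)^{N-1}\Big);\zeta\le t/2\Big]=\frac{\kappa_1f''(1)+o(1)}t .$$
As $F_0$ is non-increasing, we get $K_zF_0(t)\le(1-\alpha/t)F_0(t)$ for $t\ge T$, if $A$ is large. Hence (V) applies to $(F-\max(1,1/\alpha)BF_0)^+$, which proves the lemma.
\end{proof}

We have $\bar\chi(t)\le Ct^{-1-\gamma}$. So \eqref{ineqv}, \eqref{critmom} and Lemma \ref{decay} give, for $z$ of scale $\ell$,
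\begin{equation}\label{vcrit}
|v_z(t)|\le C\min(1,(\ell/t)^\gamma).
\end{equation}
Now take $\ell=n\tau$. By \eqref{Delta}, $n\Delta$ satisfies the same bound. Splitting \eqref{Q} according to whether $\zeta>t/2$, we find for $t\ge\ell$ that
$$Q(t)\le\frac Cn\Big(\E[(1+N)^2;\zeta>t/2]+(\ell/t)^{2\gamma}\Big)\le C\tau\,\ell^\gamma t^{-1-\gamma}.$$
For $t\le A\ell$ we have $|d(t)|\le\pi\E[X(t)^2]/n\le C\tau$. A second application of Lemma \ref{decay} gives $|d(t)|\le C\tau\min(1,(\ell/t)^\gamma)$, that is,
$$|D_n(y,\omega)|\le D(y,\omega):=C\tau y^{-2}\min(1,(\tau y)^\gamma).$$
We have $\int D(y,\omega)\,dy=C\tau^2$ and $D(y,\omega)\le Cy^{\gamma-2}\tau^{1+\gamma}$. Both bounds are integrable in $\omega$, so condition (b) of Lemma \ref{reduction} holds. The finiteness of $G(n)$ follows from \eqref{vcrit} at $z=e^{-1/2}$. This completes the proof of Theorems \ref{llt} and \ref{fisher}.

\section{Proof of Theorem \ref{pd}}\label{abundances}
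\subsection{A preliminary lemma}
We first show that small families are rarely old.
\begin{lem}\label{old}
There is a finite function $\Xi$ on $(0,\infty)$, with $\Xi(0+)=0$, such that for all $J>0$ and all $t$ with $c(t)>0$,
$$\int_t^\infty\sum_{1\le n\le J}\rho^np_n(a)\,da\le\Xi\big(J/c(t)\big).$$
\end{lem}
\begin{proof}
The point $z_k:=\exp(-2^{-k})$ has scale $2^k$. Grouping the integers $n\in[2^{k-1},2^k)$, we get
$$\sum_{1\le n\le J}\rho^np_n(a)\le C\sum_{k\ge1:\ 2^k\le2J}2^{-k}v_{z_k}(a).$$
If $m=1$, \eqref{vcrit} bounds the integral by $C(J/t)^{\gamma-1}$. If $m\ne1$, \eqref{vhyp} bounds it by $C\int_{s_0}^\infty(1+s-s_0)h(s)\,ds$, where $s_0:=\eta^{-1}\log(c(t)/(2J))$.
\end{proof}

\subsection{Proof of Theorem \ref{pd}(i)}
We start with $t=\infty$. Put $a_n:=\theta\rho^nG(n)$, so that $na_n\to\vt$ by Theorem \ref{fisher}. Let
$$Z(s)=\sum_{J\ge0}Z_Js^J:=\exp\Big(\sum_{n\ge1}a_ns^n\Big).$$
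The factors $\rho^n$ cancel in the conditioning. So, under $\p_{\infty,J}$, family counts $(k_n)$ with $\sum_nnk_n=J$ have probability $Z_J^{-1}\prod_na_n^{k_n}/k_n!$. It follows that
\begin{equation}\label{rec}
JZ_J=\sum_{n=1}^Jna_nZ_{J-n},\qquad\p_{\infty,J}(n_1=n)=\frac{na_nZ_{J-n}}{JZ_J}.
\end{equation}
Moreover, given $n_1=n$, the remaining families have law $\p_{\infty,J-n}$.

Since $na_n\to\vt$, we have $Z(e^{-\lambda s})/Z(e^{-s})\to\lambda^{-\vt}$ as $s\downarrow0$. By Karamata's Tauberian theorem, $\Sigma_J:=Z_0+\dots+Z_J$ is regularly varying with index $\vt$. By \eqref{rec}, $Z_J\le C\theta\Sigma_J/J$. So any fixed number of initial terms of the sum in \eqref{rec} contribute $o(\Sigma_J)$, and therefore $JZ_J\sim\vt\Sigma_J$. For $0<y<1$ we obtain
$$\p_{\infty,J}(n_1\ge yJ)\sim\Sigma_{\lfloor(1-y)J\rfloor}/\Sigma_J\longrightarrow(1-y)^\vt .$$
By iteration, $(n_i/J)$ converges to GEM$(\vt)$. Given the sizes, the ages are independent, and $n_i/c(A_i)$ has density proportional to $w_{n_i}$. Lemma \ref{reduction} now gives the joint convergence. The statements on ranked abundances and samples follow because $\sum_iP_i=1$.

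We turn to finite $t$. Under $\p_{\infty,J}$, the mean number of families of size $n$ with age in $da$ is $\theta\rho^np_n(a)\,da\cdot Z_{J-n}/Z_J$. By regular variation, the last ratio is bounded for $n\le J/2$ and $J$ large. So Lemma \ref{old} gives a constant $C'$ such that, for $0<\delta\le1/2$ and $B>0$,
\begin{equation}\label{oldcount}
\E_{\infty,J}\big[\#\{i:\ n_i\le\delta J,\ J/c(A_i)<B\}\big]\le C'\,\Xi(\delta B).
\end{equation}
Take $\delta=1/2$ and $B=J/c(t)\to0$. With probability tending to $1$, no family of size at most $J/2$ is older than $t$. There is at most one larger family, and the $L^1$ convergence of $w_n$ shows that it is also younger than $t$ with probability tending to $1$. Now $\p_{t,J}$ is $\p_{\infty,J}$ conditioned on all ages being less than $t$. The total variation distance between the two laws therefore tends to $0$.

\subsection{Proof of Theorem \ref{pd}(ii)}
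By the last remark we may take $t=\infty$. Listing the families by decreasing age means listing them by increasing $J/c(A_i)$, and these variables converge jointly to the $W_i/P_i$. The latter are a.s.\ distinct. By \eqref{oldcount} and Fatou's lemma, only finitely many of them lie below any given $B$.

Again by \eqref{oldcount}, if $\delta$ is small, then with high probability all families with $J/c(A_i)<B$ have size larger than $\delta J$. By (i), if $k$ is large, then with high probability all families of size larger than $\delta J$ have index at most $k$. Both statements are uniform in large $J$. The convergence of the age-ordered sequence follows from (i) by letting $k\to\infty$, $\delta\to0$ and $B\to\infty$, in that order.

The GEM law is the size-biased ordering of the Poisson--Dirichlet law, whose coordinates are a.s.\ distinct. So the limit is GEM$(\vt)$ if and only if, given the ranked sequence, ordering by $W_i/P_i$ is a size-biased ordering. This holds if $W$ is exponential.

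Conversely, suppose that it holds, and look at the relative order of the three largest coordinates. Their ratios have full support among ordered triples, and $W$ has a density. By symmetry and continuity,
$$\p(W_2/W_1>y_2,\ W_3/W_1>y_3)=\frac1{1+y_2+y_3}\qquad\text{for all }y_2,y_3>0 .$$
Thus $(W_2/W_1,W_3/W_1)$ has the same law as for exponential variables. We conclude with the argument of I.~Kotlarski \cite{Kotlarski}. The continuous function $k(s):=\E[W^{is}]/\Gamma(1+is)$ satisfies
$$k(s)k(s')k(-s-s')=1,\qquad k(0)=1,\qquad k(-s)=\overline{k(s)} .$$
Hence $k$ is a character of $\R$, which means that $W$ is exponential.

\section{Other proofs}\label{other}
\subsection{Proof of Theorem \ref{sub}(i)}
For $s>0$, consider the equation
\begin{equation}\label{gf}
u(t)=\E\Big[s^{\chi(t)}\prod_{\sigma_i\le t}u(t-\sigma_i)\Big],\qquad t\ge0 .
\end{equation}
Its $k$th iterate starting from $u=0$ is the expectation of $s^{X(t)}$ on the event that no individual of generation $k$ is born by time $t$. So $\E[s^{X(t)}]$ is the minimal non-negative solution.

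Suppose that a solution takes values in $[0,R']$, where $R'\ge1$ and $\E[N(R')^N]<\infty$. Applying (V) to its difference with the minimal solution shows that it equals $\E[s^{X(t)}]$. For a Bellman--Harris life and $s=r$, the constant $r$ solves \eqref{gf}. Hence $\E[r^{X(t)}]=r$ for $t\ge0$, and (H$_-$) follows.

\subsection{Proof of Theorem \ref{sub}(ii)}
Here $f$, $\mu$ and $\beta$ refer to the critical life. Thinning preserves (A), because with positive probability no child born by time $t_0$ is removed. The thinned offspring generating function is $f(\delta+(1-\delta)s)$. By strict convexity, for small $\delta$ it has a fixed point $r_\delta>1$, and $r_\delta\to1$ as $\delta\to0$.

Since $\mu$ is spread out and has an exponential moment, Stone's decomposition with exponential rates applies \cite[Theorem VII.2.10]{Asmussen}. It states that, for some $\alpha_0>0$, the renewal measure $U_0$ of $\mu$ is the sum of a finite measure with tail $O(e^{-\alpha_0t})$ and a measure with density $1/\beta+O(e^{-\alpha_0t})$. Fix $0<\alpha<\min(\alpha_0,\gamma_0)$. Let $\mathcal B$ be the Banach space of Borel functions on $[0,\infty)$ with finite norm $\sup_te^{\alpha t}|g(t)|$. Then
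\begin{equation}\label{stone}
U_0*g-\frac1\beta\int_0^\infty g\ \in\mathcal B\qquad\text{for all }g\in\mathcal B .
\end{equation}

For $(\delta,y,s,g)$ near $(0,1,1,0)$ in $\R^3\times\mathcal B$, define
$$\Psi(\delta,y,s,g)(t):=g(t)-\E\Big[s^{\chi(t)}\prod_{\sigma_i\le t}\big(\delta+(1-\delta)(y+g(t-\sigma_i))\big)-\big(\delta+(1-\delta)y\big)^N\Big].$$
We take the neighbourhood so small that all factors have modulus at most $e^{\gamma_0/2}$. For a fixed life, the bracket is a polynomial map into $\mathcal B$, and it vanishes on $[\zeta,\infty)$ when $g=0$. This map and its first two derivatives have norms at most $C(1+N)^3e^{\gamma_0N/2+\alpha\zeta}$, which is integrable. Hence $\Psi$ is a $C^1$ map into $\mathcal B$, and $\Psi(0,1,1,0)=0$. At that point, its derivative in $(s,g)$ is
$$(a,g)\longmapsto g-\mu*g-a\,\p(\zeta>\cdot).$$
This is a bijection from $\R\times\mathcal B$ onto $\mathcal B$. Indeed, the image of $(a,g)$ equals $k\in\mathcal B$ exactly when $g=U_0*(k+a\,\p(\zeta>\cdot))$. By \eqref{stone}, this function lies in $\mathcal B$ exactly when $a=-\int k/\E[\zeta]$.

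By the implicit function theorem, for small $\delta$ there is $(\rho,g)$ with $\Psi(\delta,r_\delta,\rho,g)=0$, and $(\rho,g)\to(1,0)$ as $\delta\to0$. Then $r_\delta+g$ solves \eqref{gf} for the thinned life with $s=\rho$, and it is uniformly close to $1$. By the uniqueness proved above, the thinned process satisfies
$$\E[\rho^{X(t)}]=r_\delta+g(t)=r_\delta+O(e^{-\alpha t}).$$
Since $r_\delta>1$, we must have $\rho>1$. So (H$_-$) holds, with $R_1=e^{\gamma_0/2}$.

\subsection{Proof of Theorem \ref{sub}(iii)}
Consider the following life.
\begin{itemize}
\item With probability $5/11$, $\zeta=1$ and twins are born at age $1$.
\item With probability $1/11$, $\zeta$ is uniform on $(0,1)$ and one child is born at age $\zeta$.
\item With probability $5/11$, $\zeta$ is uniform on $(0,1)$ and there is no child.
\end{itemize}
It satisfies the assumptions of (ii). Let $X$ be the process for its $\frac9{20}$-thinning. For $s>1$, put $y(t):=\frac{11}{20}(\E[s^{X(t)}]-1)$ and $a:=\frac{11}{20}(s-1)$. Then $y=0$ on $(-\infty,0)$, and \eqref{gf} becomes
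\begin{equation}\label{delay}
y(t)=a\Big(1-\frac{6t}{11}\Big)\1_{\{t<1\}}+\frac{y(t-1)}2+\frac{y(t-1)^2}4+\frac1{20}\int_{t-1}^ty,\qquad t\ge0 .
\end{equation}
We claim that, for every $s>1$, the quantity
\begin{equation}\label{gap}
\int_0^\infty y=\frac{11}{20}\sum_{n\ge1}(s^n-1)G(n)
\end{equation}
is either infinite or at most $360$.

Suppose that it is finite. By \eqref{delay}, $y$ is then finite and $C^1$ on each interval $[k,k+1)$. Also $y\le2$, since otherwise $y>2$ on some interval and on all its positive integer translates. In particular $a=y(0)\le2$. Let
$$E_k:=\{\phi\in[0,1):\ y(k+\phi)>3/2\}\quad(k\ge0),\qquad E_{-1}:=[0,1).$$
If $t\ge1$ and $y(t-1)\le3/2$, then $y(t)\le\frac{21}{16}+\frac1{10}<\frac32$. So $E_k\subset E_{k-1}$.

Assume that $E_0\ne\emptyset$. We show by induction on $k\ge0$ that $E_{k-1}$ is an interval, possibly empty, on which
$$y'(k+\phi)\le-D_k,\qquad D_k:=\frac25+\frac15\Big(\frac54\Big)^k .$$
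For $k=0$, \eqref{delay} gives $a\ge7/5$, and hence $y'\le-\frac{42}{55}+\frac1{10}<-\frac35$ on $[0,1)$. If the assertion holds for $k$, then $E_k$ is an interval, and for $\phi\in E_k$,
$$y'(k+1+\phi)\le\frac{1+y(k+\phi)}2\,y'(k+\phi)+\frac1{10}\le-\frac54D_k+\frac1{10}=-D_{k+1}.$$
This completes the induction. Since $3/2<y(k+\cdot)\le2$ on $E_k$, the length of $E_k$ is at most $1/(2D_k)\le\frac52(4/5)^k$.

Whether or not $E_0$ is empty, the set $\{y>3/2\}$ therefore has measure at most $25/2$. We have $y/2+y^2/4\le\frac78y+2\cdot\1_{\{y>3/2\}}$. Integrating \eqref{delay} gives
$$\int_0^\infty y\le2+\Big(\frac78+\frac1{20}\Big)\int_0^\infty y+25,$$
which proves the claim.

Now suppose that \eqref{main} holds for some $\vt>0$ and $x>0$. Since $\sum_nnG(n)=\E[\zeta]/(1-m)<\infty$, we must have $x<1$. Then \eqref{gap} is finite for $1<s<1/x$ and tends to infinity as $s\uparrow1/x$. This contradicts the claim.

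\end{document}
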